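\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{example}[thrm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Local criteria for valuated Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valuated Coxeter matroids are the height functions on an orbit of a finite reflection group whose regular subdivision has all its edges parallel to roots. On the permutahedron of type $A$, Joswig, Loho, Luber and Olarte showed that they can be recognized on the two-dimensional faces. We prove that this fails for every other irreducible group of rank at least three, even if all the proper faces are tested. We then give a local criterion which holds for all groups and all orbits: it suffices to test the pairs of points which differ by two reflections. The counterexamples are obtained from convexity properties of piecewise isometries.
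\end{abstract}

\section{Introduction}

Valuated matroids were defined by Dress and Wenzel in \cite{DW} to describe the valuations of the maximal minors of a matrix. They are the height functions on the vertices of a hypersimplex which subdivide it into matroid polytopes, see \cite{Spe}. In another direction, Gelfand and Serganova extended matroids from Grassmannians to arbitrary flag varieties in \cite{GS}. Their \emph{Coxeter matroids} are the subsets of an orbit of a finite reflection group whose convex hull has all its edges parallel to roots, see \cite{BGW}. Valuated Coxeter matroids combine these two notions. The subdivisions of Coxeter matroid polytopes are studied for instance in \cite{ESS} and \cite{BDS}.

Much of the theory of valuated matroids rests on the fact that their definition is local. Let us recall the known results of this kind. A function whose support is a matroid is a valuated matroid as soon as it satisfies the three-term tropical Pl\"ucker relations (Theorem 5.2.25 of \cite{Mur}), each of which lives on an octahedral face. Rinc\'on obtained the analogue for even $\Delta$-matroids in \cite{Rin}. Cheung, Chin, Liu and Vinzant treated all $\Delta$-matroids in \cite{CCLV}, where the faces of dimension at most four of the cube are needed. Building on \cite{BEZ}, Joswig, Loho, Luber and Olarte proved that on the usual permutahedron the two-dimensional faces suffice (Theorem 14 of \cite{JLLO}). Gross, K\"uhn and Luber ask in \cite{GKL} for the analogues of valuated matroids among general Coxeter matroids, and they study the minuscule orbits by means of the quadrics of \cite{CDFS}.

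\medskip

All these results concern type $A$ or minuscule orbits. To our knowledge, no local criterion was known for general orbits, nor was it known whether the theorem of \cite{JLLO} extends to the other reflection groups. We answer both questions.

Let $W$ be a finite reflection group of a Euclidean space, $\omega$ a nonzero dominant vector and $Q=\conv(W\omega)$. A function $h:W\omega\to\R\cup\{+\infty\}$ induces a regular subdivision of the convex hull of its support. We say that $h$ is a \emph{valuated Coxeter matroid}, or simply that $h$ is \emph{matroidal}, if each edge of this subdivision is parallel to a root. We first consider the case where $\omega$ is regular, so that $Q$ is a $W$-permutahedron.

\begin{thrm}\label{introSkeleton}
Let $\omega$ be regular and let $k\geq 2$. The following are equivalent:
\begin{enumerate}
\item every $h:W\omega\to\R$ which is matroidal on the faces of $Q$ of dimension at most $k$ is matroidal;
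\item every irreducible factor of $W$ is of type $A$ or has rank at most $k$.
\end{enumerate}
\end{thrm}

Thus no proper skeleton suffices in types $B_n$ ($n\geq3$), $D_n$ ($n\geq4$), $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. The obstruction is the same in all these types: some root is proportional to a fundamental weight. It also affects many singular orbits.

\begin{thrm}\label{introBoundary}
Suppose that $W$ is irreducible of rank at least $2$ and that a root $\theta$ is a positive multiple of a fundamental weight $\omega_i$. Let $\alpha_i$ be the corresponding simple root. If $\omega$ is orthogonal to no root of the plane $\R\alpha_i+\R\theta$, then some $h:W\omega\to\R$ is matroidal on every proper face of $Q$ without being matroidal.
\end{thrm}

A criterion for all orbits can therefore not be stated in terms of small faces. We state it in terms of reflections. Two distinct points of $W\omega$ are \emph{adjacent} if a reflection of $W$ exchanges them. Two distinct points of a subset $M$ are \emph{at distance two in $M$} if they are not adjacent but have a common neighbor in $M$.

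\begin{thrm}\label{introLocal}
Let $W$ and $\omega$ be arbitrary. A function $h:W\omega\to\R\cup\{+\infty\}$ with nonempty support $M$ is matroidal if and only if it satisfies the following conditions:

(LE i) $M$ is a Coxeter matroid.

(LE ii) If $u$ and $v$ are at distance two in $M$, there are numbers $\lambda_z\geq0$, indexed by the neighbors $z$ of $u$ in $M$, such that
\[v-u=\sum_z\lambda_z(z-u)\quad\text{and}\quad h(v)-h(u)\geq\sum_z\lambda_z\big(h(z)-h(u)\big).\]
\end{thrm}

Condition (LE i) is automatic when $h$ is finite. On the hypersimplex, the pairs in (LE ii) are those which occur in the three-term Pl\"ucker relations. As an application, we show that valuated symplectic and orthogonal matroids can be recognized on their contractions of rank four (Corollary~\ref{corIsotropic}). This extends results of \cite{CCLV} and \cite{Rin} from maximal rank to arbitrary rank. For a general singular $\omega$, we do not determine the smallest skeleton which suffices.

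\medskip

Section~\ref{secFramework} contains the definitions and the standard facts that we use. In Section~\ref{secBoundary} we build matroidal functions by folding the space and deduce Theorem~\ref{introBoundary}. In Section~\ref{secSkeleton} we complete the proof of Theorem~\ref{introSkeleton}. In Section~\ref{secLocal}, which depends only on Section~\ref{secFramework}, we prove Theorem~\ref{introLocal}.

\tableofcontents

\section{General framework}\label{secFramework}

References for this section are \cite{Bou} and \cite{Hum} for reflection groups, \cite{BGW} for Coxeter matroids and \cite{DRS} for subdivisions.

\subsection{Reflection groups}

Let $V$ be a Euclidean space of dimension $n$ and $W$ a finite reflection group of $V$ fixing no nonzero vector. Let $\Phi$ be its set of roots. Only the directions of the roots matter, so we normalize them by $\ip\alpha\alpha=2$. Then $s_\alpha x=x-\ip\alpha x\alpha$. We fix simple roots $(\alpha_j)_{j\in I}$, and denote by $\Phi^+$ the set of positive roots, by $s_j$ the simple reflections and by $(\omega_j)_{j\in I}$ the basis dual to $(\alpha_j)_{j\in I}$. We write $y\leq y'$ if $\ip{\omega_j}{y}\leq\ip{\omega_j}{y'}$ for all $j\in I$.

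For $J\subset I$, let $W_J$ be the group generated by the $s_j$, $j\in J$, and let $\Phi_J$ be its set of roots. A point $y$ is \textbf{$J$-dominant} if $\ip{\alpha_j}y\geq0$ for all $j\in J$, and \textbf{dominant} if it is $I$-dominant. We fix a dominant $\omega\neq0$ and set $Q=\conv(W\omega)$. We call $\omega$ \textbf{regular} if $\ip\omega{\alpha_j}>0$ for all $j\in I$. We shall use the following facts.

\begin{itemize}
\item[(R1)] Each $W_J$-orbit contains exactly one $J$-dominant point $y$, and $y-wy\in\sum_{j\in J}\R_+\alpha_j$ for all $w\in W_J$. The group $W_J$ preserves $\Phi^+\setminus\Phi_J$. The stabilizer of a dominant point is generated by the $s_j$ which fix it.
\item[(R2)] Every reflection in $W$ is of the form $s_\alpha$. Hence a product of an odd number of reflections whose roots lie in a plane is a reflection whose root lies in this plane.
\item[(R3)] If $W$ is irreducible, all the coefficients of a dominant root in the basis $(\alpha_j)$ are positive.
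\item[(R4)] The edges of $Q$ are parallel to roots. If $\omega$ is regular, the faces of $Q$ are the polytopes $\conv(wW_J\omega)$, for $w\in W$ and $J\subset I$. Such a face has dimension $|J|$ and is isometric to a $W_J$-permutahedron.
\end{itemize}

\subsection{Valuated Coxeter matroids}\label{subValuated}

The orbit $W\omega$ lies on a sphere centered at $0$. Therefore each of its subsets is the vertex set of its convex hull. Moreover, two distinct points of $W\omega$ are adjacent if and only if their difference is parallel to a root. A nonempty set $M\subset W\omega$ is a \textbf{Coxeter matroid} if the edges of $\conv(M)$ are parallel to roots.

Let $h:W\omega\to\R\cup\{+\infty\}$. Its \textbf{support} is the set $M$ where it is finite, which we assume nonempty. For $u\in M$ and $x\in V$, we set
\[\ell_u(x)=\ip ux-h(u),\qquad f_h(x)=\max_{u\in M}\ell_u(x),\qquad C_x(h)=\{u\in M\mid \ell_u(x)=f_h(x)\}.\]
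The polytopes $\conv(C_x(h))$ form the regular subdivision of $\conv(M)$ induced by $h$. They are the projections of the bounded faces of the polyhedron
\[P_h=\conv\{(u,t)\mid u\in M,\ t\geq h(u)\}\subset V\times\R.\]
An \textbf{edge} of $h$ is a set $C_x(h)$ with two elements. The function $h$ is \textbf{matroidal} if the two points of each edge are adjacent.

The polytope $\conv(C_x(h))$ is the subdifferential of $f_h$ at $x$. Consequently:
\begin{equation}\label{eqGerm}
\text{if $f_h-f_{h'}$ is constant near $x$, then $C_x(h)=C_x(h')$.}
\end{equation}

Let $F$ be the face of $Q$ on which a linear form $\ip\xi\cdot$ is maximal, and suppose that $F$ meets $M$. Let $h_{|F}$ be equal to $h$ on $F$ and to $+\infty$ elsewhere. For all $x\in V$,
\begin{equation}\label{eqFace}
C_x(h_{|F})=C_{x+t\xi}(h)\quad\text{for $t$ large enough.}
\end{equation}
Thus the edges of $h_{|F}$ are the edges of $h$ contained in $F$. We say that $h$ is \textbf{matroidal on} a face if all the edges of $h$ contained in this face are parallel to roots.

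\section{Functions which are matroidal only on the boundary}\label{secBoundary}

This section is devoted to Theorem~\ref{introBoundary}. We start with an instance which can be checked by hand.

\begin{example}
Let $W$ be of type $B_3$ and $\omega=(3,2,1)$. Set $h(u)=-1$ if $u_1=3$, $h(u)=1$ if $u_1=\pm1$, and $h(u)=0$ otherwise. Then $h$ is affine on the rectangles, on the octagons $u_1=\pm3$ and on the hexagons where $u_1>0$. It cuts the other hexagons along $u_1=-2$, and the other octagons along two chords parallel to $(1,0,0)$. Hence it is matroidal on every facet. However, for $x=(-\frac1{10},\frac12,\frac14)$ we have $C_x(h)=\{(3,2,1),(-2,3,1)\}$, and these two points are not adjacent.
\end{example}

Here is the plan for the general case. In Subsections~\ref{subFoldings} and~\ref{subComposition}, we show that suitable piecewise isometries of $V$ yield matroidal functions. In Subsection~\ref{subConstruction}, we build in this way a finite matroidal function which is invariant under $s_\theta$ and under the stabilizer of $\theta$. In Subsection~\ref{subPerturbation}, we lower it on the face of $Q$ in the direction $\theta$. This creates no bad edge $C_x$ with $\ip\theta x>0$, and the proper faces which are affected only involve such points $x$. A bad edge does appear in the opposite half-space.

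\subsection{Convexity of foldings}\label{subFoldings}

Let $G$ be the group of affine maps of $V$ whose linear part is in $W$. For $\beta\in\Phi$ and $c\in\R$, let
\[\pi_{\beta,c}(y)=y+\max\big(0,c-\ip\beta y\big)\beta.\]
This map fixes the half-space $\ip\beta\cdot\geq c$ and reflects the other half-space onto it. The following definition imitates the positive folds produced by the retractions of Euclidean buildings, see for example \cite{KM}.

\begin{definition}
A continuous map $\rho:V\to V$ is a \textbf{folding} if there exist finite sets $G_0\subset G$ and $\mathcal C\subset\Phi^+\times\R$, and a finite union $Z$ of affine subspaces of codimension $2$, with the following property. Each point of $V\setminus Z$ has a neighborhood on which $\rho=g$ or $\rho=\pi_{\beta,c}\circ g$, with $g\in G_0$ and $(\beta,c)\in\mathcal C$. The elements of $\mathcal C$ are called the \textbf{creases} of $\rho$.
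\end{definition}

The next proof deduces convexity from local convexity along the segments which avoid a set of codimension $2$. This classical argument is used in the same form, for intersections of apartments, in Section 4.5 of \cite{Heb}.

\begin{lem}\label{lemConvex}
Let $\rho$ be a folding. Then $\ip\omega{\rho(\cdot)}=f_h$ for some matroidal function $h:W\omega\to\R\cup\{+\infty\}$.
\end{lem}

\begin{proof}
Set $f=\ip\omega{\rho(\cdot)}$. Near a point of $V\setminus Z$, either $f$ is affine or
\begin{equation}\label{eqLocalForm}
f(x)=\ip\omega{g(x)}+\ip\omega\beta\max\big(0,c-\ip\beta{g(x)}\big).
\end{equation}
As $\beta$ is positive, $\ip\omega\beta\geq0$ and $f$ is convex near this point. Hence $f$ is convex on each segment disjoint from $Z$. If $x\notin Z$, the points $y$ such that $[x,y]$ meets $Z$ lie in a finite union of hyperplanes. Every segment is thus a limit of segments disjoint from $Z$, and $f$ is convex by continuity.

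Consider the affine functions which agree with $f$ on a nonempty open set. They are finite in number, their gradients belong to $W\omega$, and the corresponding open sets have a dense union. By convexity each of these functions is at most $f$. Therefore $f$ is their maximum, and two of them with the same gradient are equal. This means that $f=f_h$ for some $h$.

Let $\{u,v\}$ be an edge of $h$. The set of $x$ such that $C_x(h)=\{u,v\}$ is a nonempty open subset of a hyperplane, so it contains a point outside $Z$. Near this point, $f=\max(\ell_u,\ell_v)$ and $f$ has the form~(\ref{eqLocalForm}). Hence $u-v$ is parallel to the root $w^{-1}\beta$, where $w$ is the linear part of $g$.
\end{proof}

\subsection{Composition of foldings}\label{subComposition}

For $J\subset I$ and $p\in V$, we define $\Pi_{J,p}:V\to V$ by requiring that $\Pi_{J,p}(y)-p$ be the $J$-dominant point of $W_J(y-p)$. This map is continuous, and $\Pi_{J,p}(y)\geq y$ by (R1).

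\begin{lem}\label{lemComposition}
Let $\rho$ be a folding. Suppose that $c>\ip\beta p$ for every crease $(\beta,c)$ of $\rho$ such that $\beta\in\Phi_J$. Then $\Pi_{J,p}\circ\rho$ is a folding. The root of each of its creases is either some $\alpha_j$ with $j\in J$, or a $W_J$-conjugate of the root of a crease of $\rho$.
\end{lem}

\begin{proof}
We call mirrors the hyperplanes $p+\gamma^\perp$, for $\gamma\in\Phi_J$. Near a point lying on no mirror, $\Pi_{J,p}$ is a map $q:y\mapsto p+w(y-p)$ with $w\in W_J$. Near a point lying on exactly one mirror, it is $\pi_{\alpha_j,\ip{\alpha_j}p}\circ q$ for such a map $q$ and some $j\in J$.

By hypothesis, the hyperplane $\ip\beta\cdot=c$ of a crease is never a mirror. We enlarge $G_0$ so that it contains both affine pieces of each $\pi_{\beta,c}\circ g$ occurring in $\rho$. We then add to $Z$ the sets $g^{-1}(H\cap H')$, where $g\in G_0$ and $H\neq H'$ are mirrors or hyperplanes of creases. For $x\notin Z$, two cases remain.

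In the first case, $\rho=g$ near $x$ and $g(x)$ lies on at most one mirror. Then $\Pi_{J,p}\circ\rho$ has the required form near $x$.

In the second case, $\rho=\pi_{\beta,c}\circ g$ near $x$, with $\ip\beta{\rho(x)}=c$, and $\rho(x)$ lies on no mirror. Then near $x$ we have
\[\Pi_{J,p}\circ\rho=q\circ\pi_{\beta,c}\circ g=\pi_{w\beta,c'}\circ q\circ g,\qquad\text{where }c'=c+\ip{w\beta}{q(0)}.\]
It remains to see that $w\beta$ is positive. If $\beta\notin\Phi_J$, this follows from (R1). If $\beta\in\Phi_J$, the scalar product of $w\beta\in\Phi_J$ with the $J$-dominant point $w(\rho(x)-p)$ is $c-\ip\beta p>0$, so $w\beta$ is again positive.
\end{proof}

\subsection{A symmetric matroidal function}\label{subConstruction}

We assume the hypotheses of Theorem~\ref{introBoundary} in this subsection and the next one. We set $J=I\setminus\{i\}$ and $a=\ip\omega{\alpha_i}$. Then $a>0$, $\ip\omega\theta>0$, and $\theta$ is orthogonal to $\alpha_j$ for all $j\in J$. By (R3), $\theta\notin\Phi_J$ and $\theta\neq\alpha_i$.

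Let $\kappa=\Pi_{J,0}\circ\pi_{\theta,0}$. This map is constant on the orbits of $W_J$ and of $s_\theta$. If $\ip\theta x\geq0$, then $\kappa(x)$ is the $J$-dominant point of $W_Jx$. By Lemma~\ref{lemComposition}, $\kappa$ is a folding, and the roots of its creases are among $\theta$ and the $\alpha_j$, $j\in J$. None of them is $\alpha_i$. As $\pi_{\alpha_i,-t}=\Pi_{\{i\},-t\omega_i}$, the same lemma shows that
\[\rho_1=\pi_{\alpha_i,-1}\circ\kappa\qquad\text{and}\qquad\rho_2=\pi_{\alpha_i,-2}\circ\kappa\]
are foldings. With $\tau(x)=\max\big(0,-1-\ip{\alpha_i}{\kappa(x)}\big)$, they read
\begin{equation}\label{eqRho}
\rho_1=\kappa+\tau\,\alpha_i,\qquad\rho_2=\kappa+\max(0,\tau-1)\,\alpha_i.
\end{equation}

\begin{lem}\label{lemSymmetric}
There exists a matroidal function $h_0:W\omega\to\R$ such that $f=f_{h_0}$ is invariant under $W_J$ and $s_\theta$, and such that for all $x\in V$,
\begin{equation}\label{eqLower}
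f(x)\geq\ip\omega{\kappa(x)}+a\,\tau(x),\quad\text{with equality if }\tau(x)\leq2.
\end{equation}
Moreover $h_0$ vanishes on $W_J\omega$.
\end{lem}

\begin{proof}
Let $p=-K\sum_{j\in I}\omega_j$, where $K\geq4$ is so large that $c>\ip\beta p$ for every crease $(\beta,c)$ of $\rho_1$. By Lemma~\ref{lemComposition}, $\rho=\Pi_{I,p}\circ\rho_1$ is a folding. By Lemma~\ref{lemConvex}, $f=\ip\omega{\rho(\cdot)}$ equals $f_{h_0}$ for some matroidal $h_0$. The invariance of $f$ follows from that of $\kappa$.

We have $\rho(x)\geq\rho_1(x)$, which gives the inequality in~(\ref{eqLower}). Suppose that $\tau(x)\leq2$. Then $\ip{\alpha_i}{\rho_1(x)}\geq-1$, and $\ip{\alpha_j}{\rho_1(x)}\geq-2\tau(x)\geq-4$ for $j\in J$. Hence $\rho_1(x)-p$ is dominant, $\rho(x)=\rho_1(x)$ and equality holds.

Let us check that $h_0$ is finite. The function $N(y)=\max_{u\in W\omega}\ip uy$ is Lipschitz and $W$-invariant, and $f(x)=\ip\omega p+N(\rho_1(x)-p)$ by (R1). The point $\rho_1(x)$ stays at bounded distance from $Wx$, so $f-N$ is bounded. For $u\in W\omega$, it follows that $f(tu)/t$ tends to $\ip uu$ as $t\to+\infty$. Since $\ip vu<\ip uu$ for all other $v\in W\omega$, the point $u$ belongs to the support of $h_0$.

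Finally, if $x$ is dominant, then $\kappa(x)=x$ and $\tau(x)=0$, so $f(x)=\ip\omega x$. Hence $h_0(\omega)=0$, and $h_0$ vanishes on $W_J\omega$ by invariance.
\end{proof}

\subsection{Lowering one face}\label{subPerturbation}

Let $h$ be equal to $-a$ on $W_J\omega$ and to $h_0$ elsewhere. Then
\begin{equation}\label{eqPerturbed}
f_h(x)=\max\Big(f(x),\ a+\max_{u\in W_J\omega}\ip ux\Big).
\end{equation}
By (R1), the inner maximum is $\ip\omega x$ when $x$ is $J$-dominant. It is therefore $\ip\omega{\kappa(x)}$ when $\ip\theta x\geq0$.

\begin{lem}\label{lemHalfSpace}
If $\ip\theta x>0$ and $C_x(h)$ is an edge, then this edge is parallel to a root.
\end{lem}

\begin{proof}
We work in the half-space $\ip\theta\cdot>0$, which is covered by its open subsets $\{\tau>1\}$ and $\{\tau<2\}$. On the first one, $f_h=f$ by~(\ref{eqLower}) and~(\ref{eqPerturbed}). On the second one, these formulas and~(\ref{eqRho}) give
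\[f_h=\ip\omega{\kappa(\cdot)}+a\max(\tau,1)=\ip\omega{\rho_2(\cdot)}+a.\]
By~(\ref{eqGerm}), $C_x(h)$ is thus an edge of $h_0$ or an edge of the matroidal function that Lemma~\ref{lemConvex} attaches to $\rho_2$.
\end{proof}

\begin{lem}\label{lemFaces}
The function $h$ is matroidal on every proper face $F$ of $Q$.
\end{lem}

\begin{proof}
If $F$ does not meet $W_J\omega$, then $h_{|F}=h_{0|F}$ and we are done. Otherwise, as $h$ is $W_J$-invariant, we may assume that $\omega\in F$. Let $\xi\neq0$ be such that $F$ is the face where $\ip\xi\cdot$ is maximal.

The stabilizer of $\omega$ is $W_L$, where $L=\{j\mid\ip\omega{\alpha_j}=0\}$, and $L\subset J$ since $a>0$. After applying an element of $W_L$, we may assume that $\xi$ is $L$-dominant. For $j\notin L$, the inequality $\ip\xi{s_j\omega}\leq\ip\xi\omega$ gives $\ip{\alpha_j}\xi\geq0$. Hence $\xi$ is dominant, and $\ip\theta\xi>0$ by (R3). By~(\ref{eqFace}), each edge of $h_{|F}$ is then of the form $C_x(h)$ with $\ip\theta x>0$, and Lemma~\ref{lemHalfSpace} applies.
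\end{proof}

\begin{lem}\label{lemBadEdge}
Let $v=s_\theta s_i\omega$. Then $\{\omega,v\}$ is an edge of $h$ which is not parallel to a root.
\end{lem}

\begin{proof}
Let $E=\R\alpha_i+\R\theta$. The rotation $s_\theta s_i$ fixes only $E^\perp$, so $v-\omega$ is a nonzero vector of $E$. Suppose that $v=s_\beta\omega$ for some root $\beta$. Then $\beta\in E$, and by (R2), $s_\beta s_\theta s_i=s_\gamma$ for some root $\gamma\in E$. This reflection fixes $\omega$, contrary to our hypothesis. Hence $\omega$ and $v$ are not adjacent.

By (R3) and since $J\neq\emptyset$, there exists $y\in V$ such that
\[\ip{\alpha_i}y=-\frac32,\qquad\ip{\alpha_j}y>0\ \text{ for all }j\in J,\qquad\ip\theta y=\frac a{2\ip\omega\theta}.\]
Near $y$, the map $\kappa$ is the identity and $\tau$ is close to $\frac12$. By~(\ref{eqLower}), $f=\ip{s_i\omega}\cdot-a$ near $y$. Therefore $f=\ip v\cdot-a$ near $x=s_\theta y$. The points close to $x$ are $J$-dominant, so~(\ref{eqPerturbed}) gives
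\[f_h=\max\big(\ip v\cdot-a,\ \ip\omega\cdot+a\big)\quad\text{near }x.\]
Both affine functions take the value $\ip\omega y+\frac a2$ at $x$. Hence $C_x(h)=\{\omega,v\}$.
\end{proof}

Lemmas~\ref{lemFaces} and~\ref{lemBadEdge} prove Theorem~\ref{introBoundary}.

\subsection{Orbits to which the construction applies}

\begin{prop}\label{propTypes}
Suppose that $W$ is irreducible, of rank at least $3$ and not of type $A$. Then some root $\theta$ is a positive multiple of a fundamental weight $\omega_i$. The hypothesis of Theorem~\ref{introBoundary} holds whenever $\ip\omega{\alpha_i}>0$ and $\omega\notin\R\theta$. In particular it holds when $\omega$ is regular.
\end{prop}

\begin{proof}
If $W$ is a Weyl group, the tables of \cite{Bou} show that the highest root is a multiple of a fundamental weight. In types $H_3$ and $H_4$, the group $W$ contains $-\mathrm{Id}$. If $\theta$ is a dominant root, its stabilizer thus contains $-s_\theta$, which fixes only the line $\R\theta$. By (R1), $\theta$ is orthogonal to $n-1$ simple roots, which proves the first assertion.

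Let $\beta\neq\alpha_i$ be a positive root of $\R\alpha_i+\R\theta$. Its component on $\theta$ is nonzero. By (R3), its coefficient on $\alpha_j$ is then nonzero, hence positive, for every $j\neq i$. If $\omega\notin\R\theta$, we have $\ip\omega{\alpha_j}>0$ for some $j\neq i$, and so $\ip\omega\beta>0$.
\end{proof}

Theorem~\ref{introBoundary} also applies when $\omega=\theta$ is the highest root in type $B_n$ ($n\geq3$), $D_n$ ($n\geq4$), $E_6$, $E_7$, $E_8$ or $F_4$. Indeed, the roots of $\R\alpha_i+\R\theta$ then form a system of type $A_2$, in which no two roots are orthogonal.

\section{Skeleta of permutahedra}\label{secSkeleton}

We now prove Theorem~\ref{introSkeleton}. Throughout this section, $\omega$ is regular and $h$ is finite. We reduce to irreducible groups in Subsection~\ref{subProducts}. We then treat type $A$. For the orbit of $(1,2,\dots,n+1)$ this case is Theorem 14 of \cite{JLLO}, and we give a proof which covers every regular orbit.

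\subsection{Reducible groups}\label{subProducts}

Suppose that $W=W_1\times W_2$. Then $Q=Q_1\times Q_2$, where $Q_1$ and $Q_2$ are permutahedra of $W_1$ and $W_2$.

\begin{lem}\label{lemProduct}
If $h$ is matroidal on the two-dimensional faces of $Q$, then it is of the form $h(u_1,u_2)=h_1(u_1)+h_2(u_2)$. A function of this form is matroidal on a face $F_1\times F_2$ if and only if $h_1$ is matroidal on $F_1$ and $h_2$ is matroidal on $F_2$.
\end{lem}

\begin{proof}
The product of an edge of $Q_1$ and an edge of $Q_2$ is a rectangle whose diagonals are not parallel to roots. Hence $h$ is affine on its four vertices. As the graphs of $Q_1$ and $Q_2$ are connected, the first assertion follows. The second one follows from $C_{(x_1,x_2)}(h)=C_{x_1}(h_1)\times C_{x_2}(h_2)$.
\end{proof}

\subsection{Lifts of a height function}

We identify $W\omega$ with $W$, and the faces of $Q$ with the cosets $F=w_1W_J$. A \textbf{lift} of $h$ on $F$ is a family $(g_w)_{w\in F}$ of elements of $G$ such that $g_w$ has linear part $w^{-1}$, $\ip\omega{g_w(\cdot)}=\ell_w$ and
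\begin{equation}\label{eqLift}
g_{ws_j}-g_w=\frac{\ell_{ws_j}-\ell_w}{\ip\omega{\alpha_j}}\,\alpha_j\qquad\text{for all }w\in F,\ j\in J.
\end{equation}
Two lifts on $F$ differ by a constant vector. A lift is \textbf{ordered} if for every $x\in V$, the set $\{g_w(x)\mid w\in F\}$ has a greatest element for $\leq$.

\begin{prop}\label{propLift}
The function $h$ is matroidal on $F$ if and only if it has an ordered lift on $F$.
\end{prop}

\begin{proof}
Let $(g_w)$ be an ordered lift and let $\{w,w'\}=C_x(h_{|F})$ be an edge. The points $g_w(x)$ and $g_{w'}(x)$ lie below the greatest element and have the same scalar product with $\omega$ as this element. As $\omega$ is regular, they are both equal to it. This holds for all $x$ in a nonempty open subset of a hyperplane. Hence $w'w^{-1}$ fixes a hyperplane and is a reflection.

Conversely, suppose that $h$ is matroidal on $F$. For an edge $\{w,w'\}$ of $h_{|F}$, write $w'=s_\beta w$ and let $r_{w,w'}$ be the orthogonal reflection in the hyperplane $\{\ell_w=\ell_{w'}\}$. Its linear part is $s_\beta$, and $\ell_w\circ r_{w,w'}=\ell_{w'}$. The product of these reflections around a two-dimensional cell $\conv(C_x(h_{|F}))$ fixes $x$ and has a trivial linear part, so it is the identity.

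Choose $g_{w_1}\in G$ with linear part $w_1^{-1}$ and with $\ip\omega{g_{w_1}(\cdot)}=\ell_{w_1}$. As the subdivided face is simply connected, this choice extends to a family $(g_w)_{w\in F}$ such that $g_{w'}=g_w\circ r_{w,w'}$ for each edge. Then $g_w$ has linear part $w^{-1}$ and $\ip\omega{g_w(\cdot)}=\ell_w$. Moreover $g_{w'}-g_w$ takes its values in $\R\gamma$, where $\gamma$ is the positive root among $\pm w^{-1}\beta$. Therefore
\begin{equation}\label{eqEdge}
g_{w'}-g_w=\frac{\ell_{w'}-\ell_w}{\ip\omega\gamma}\,\gamma.
\end{equation}
The edges of the face are edges of $h_{|F}$, so $(g_w)$ is a lift.

Fix $x\in V$. The simplex method on the polyhedron $P_{h_{|F}}$ joins any $w\in F$ to $C_x(h_{|F})$ by a path of edges along which the numbers $\ell_{w}(x)$ increase. By~(\ref{eqEdge}), the points $g_w(x)$ increase along this path. Any two elements of $C_x(h_{|F})$ are joined by edges inside this set, so $g_w(x)$ is constant on it, again by~(\ref{eqEdge}). This constant is the greatest element.
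\end{proof}

\subsection{Type $A$ and conclusion}

\begin{lem}\label{lemTypeA}
Suppose that all the irreducible factors of $W$ are of type $A$ and that $h$ is matroidal on the faces of dimension at most $2$. Then $h$ is matroidal.
\end{lem}

\begin{proof}
We use induction on $n$. By Lemma~\ref{lemProduct}, we may assume that $W$ is of type $A_n$ with $n\geq3$. By induction, $h$ is matroidal on every proper face.

As in \cite{JLLO}, we first integrate along the edges of $Q$. By Proposition~\ref{propLift}, the right-hand side of~(\ref{eqLift}) sums to zero around each two-dimensional face. Thus~(\ref{eqLift}) has a solution $(g_w)_{w\in W}$ in which $g_1$ is a translation with $\ip\omega{g_1(\cdot)}=\ell_1$. The two other conditions on a lift pass from $w$ to $ws_j$, so this solution is a lift on $Q$. Since lifts are unique up to a constant, its restriction to each facet is ordered.

We identify $W\omega_j$ with the set of subsets of $[n+1]=\{1,\dots,n+1\}$ of size $j$, and $W$ with the set of complete flags of subsets. By~(\ref{eqLift}), the affine function $\ip{\omega_j}{g_w(\cdot)}$ depends only on $w\omega_j$, which is its gradient. Let $x$ be generic. Then for each $j$, a unique subset $S_j$ of size $j$ maximizes the value at $x$.

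Let $j<l$ and suppose that $S_j$ and $S_l$ are not complementary. Then one of $S_j\cap S_l$ and $S_j\cup S_l$ is a nonempty proper subset $X$ of $[n+1]$. The flags through $X$ form a facet, which contains a flag through $S_j$ and a flag through $S_l$. A flag giving the greatest element on this facet therefore passes through both sets. Hence $S_j\subset S_l$.

Suppose that $S_j$ and $S_{j+1}$ are complementary. Then $n=2j$, so $j\geq2$. In view of the sizes, $S_1$ is complementary to neither of them. It is thus contained in both, which is impossible. Consequently $S_1\subset\dots\subset S_n$, and this flag $w$ makes $g_w(x)$ greatest in the whole family. The existence of a greatest element is a closed condition on $x$, so the lift is ordered. We conclude by Proposition~\ref{propLift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introSkeleton}]
Assume 2, and let $h$ be matroidal on the faces of dimension at most $k$. By Lemma~\ref{lemProduct}, $h$ is a sum of functions on the irreducible factors, each of which has the same property. Such a function is matroidal by hypothesis if the factor has rank at most $k$, and by Lemma~\ref{lemTypeA} if it is of type $A$. Hence $h$ is matroidal.

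Conversely, suppose that $W=W_1\times W_2$, where $W_1$ is irreducible, of rank greater than $k$ and not of type $A$ (the group $W_2$ may be trivial). By Proposition~\ref{propTypes} and Theorem~\ref{introBoundary}, some function $h_1$ is matroidal on all the proper faces of $Q_1$ but not on $Q_1$. By Lemma~\ref{lemProduct} and (R4), the function $h(u_1,u_2)=h_1(u_1)$ contradicts 1.
\end{proof}

\section{Local exchange in the general case}\label{secLocal}

In this section $W$ and $\omega$ are arbitrary, and we prove Theorem~\ref{introLocal}. We examine a shortest edge which is not parallel to a root, as is done for the cube in \cite{CCLV}. In a cube, an edge of a subdivision is a diameter of the smallest face which contains it, so any polygon of this face along the edge can be used. For a general orbit the polygon has to be chosen with care, and this is the purpose of Subsection~\ref{subShortening}.

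\subsection{Shortest bad edges}\label{subShortening}

Let $M\subset W\omega$ and let $\mathcal S$ be a polyhedral subdivision of $\conv(M)$ with vertices in $M$. We do not assume that $\mathcal S$ is regular. For distinct $u,v\in M$, let $B(u,v)$ be the closed ball with diameter $[u,v]$, and let $m=\frac12(u+v)$. As the points of $W\omega$ have the same norm, we have $\ip m{v-u}=0$ and $\ip{z-u}{z-v}=-2\ip{z-m}m$ for all $z\in W\omega$. Thus for $z\in W\omega$,
\begin{equation}\label{eqBall}
z\in B(u,v)\iff\ip{z-m}m\geq0.
\end{equation}

\begin{lem}\label{lemPolygon}
Let $[u,v]$ be an edge of $\mathcal S$ such that $B(u,v)$ contains a third point $z$ of $M$. Then $[u,v]$ is a side of a two-dimensional cell of $\mathcal S$ whose other sides are all strictly shorter.
\end{lem}

\begin{proof}
For small $\varepsilon>0$, the point $m+\varepsilon(z-m)$ lies in a cell containing $m$. This cell has $[u,v]$ as an edge. Its tangent cone at $m$ is generated by the line $\R(v-u)$ and by its two-dimensional faces containing $[u,v]$. Hence
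\[z-m=c\,(v-u)+\sum_lc_l(z_l-m),\]
where $c\in\R$, $c_l>0$, and each $z_l\notin\{u,v\}$ is a vertex of a two-dimensional cell $K_l$ containing $[u,v]$. The sum is not empty, because three points of a sphere are not collinear. We take the scalar product with $m$ and use~(\ref{eqBall}). This yields an index $l$ such that $\ip{z_l-m}m\geq0$.

The polygon $K_l$ lies in the half-plane which is bounded by the line $(uv)$ and contains $z_l$. The affine function $\ip{\cdot-m}m$ vanishes on this line, so it is nonnegative on $K_l$. By~(\ref{eqBall}), all the vertices of $K_l$ are in $B(u,v)$. The only diameter of this ball contained in the half-plane is $[u,v]$. The other sides of $K_l$ are therefore shorter.
\end{proof}

\begin{thrm}\label{thmShortest}
Suppose that $M$ is a Coxeter matroid and that some edge of $\mathcal S$ is not parallel to a root. Then the endpoints of a shortest such edge are at distance two in $M$.
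\end{thrm}

\begin{proof}
Let $[u,v]$ be a shortest such edge. If $B(u,v)$ contained no third point of $M$, then by~(\ref{eqBall}), $u$ and $v$ would be the only maximizers of $\ip m\cdot$ on $M$. The segment $[u,v]$ would then be an edge of $\conv(M)$, and so it would be parallel to a root. Hence Lemma~\ref{lemPolygon} applies.

Let $u=z_0,z_1,\dots,z_d=v$, with $d\geq2$, be the successive vertices of the polygon that it provides. By minimality, each side $[z_{l-1},z_l]$ is parallel to a root. Thus $z_l=t_lz_{l-1}$, where $t_l$ is a reflection whose root lies in the direction of the plane of the polygon.

If $d$ were odd, $t_d\cdots t_1$ would be a reflection by (R2), and $u$ and $v$ would be adjacent. Therefore $d$ is even and $t_d\cdots t_2$ is a reflection. It maps $z_1$ to $v$, so $z_1$ is a common neighbor of $u$ and $v$.
\end{proof}

\subsection{The exchange criterion}

\begin{proof}[Proof of Theorem~\ref{introLocal}]
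Suppose that $h$ is matroidal. The edges of $\conv(M)$ are edges of $h$, which gives (LE i). Let $u,v\in M$. The tangent cone of $P_h$ at its vertex $(u,h(u))$ is generated by $(0,1)$ and by the vectors $(z-u,h(z)-h(u))$, where $\{u,z\}$ is an edge of $h$. All these points $z$ are neighbors of $u$. The cone contains $(v-u,h(v)-h(u))$, which gives (LE ii).

Conversely, assume (LE i) and (LE ii), and suppose that $h$ is not matroidal. By Theorem~\ref{thmShortest}, there is an edge $C_x(h)=\{u,v\}$ whose points are at distance two in $M$. As $v$ is not a neighbor of $u$, we have $\ell_z(x)<\ell_u(x)$ for every neighbor $z$ of $u$. The numbers $\lambda_z$ of (LE ii) are not all zero, and so
\[0=\ell_v(x)-\ell_u(x)\leq\sum_z\lambda_z\big(\ell_z(x)-\ell_u(x)\big)<0.\]
This contradiction ends the proof.
\end{proof}

\subsection{Symplectic and orthogonal matroids}

Let $W$ be of type $B_n$ or $D_n$, acting on $\R^n$ by signed permutations, and let $\omega=e_1+\dots+e_r$ with $4\leq r\leq n$. The Coxeter matroids in $W\omega$ are the symplectic or orthogonal matroids of rank $r$ of \cite{BGW}. Let $\xi\in\{0,1,-1\}^n$ have $r-4$ nonzero coordinates. The points of $W\omega$ which agree with $\xi$ in these coordinates are the vertices of the face $F_\xi$ on which $\ip\xi\cdot$ is maximal. The restriction of $h$ to $F_\xi$ is a \textbf{contraction of rank four} of $h$.

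\begin{cor}\label{corIsotropic}
A function $h:W\omega\to\R\cup\{+\infty\}$ is matroidal if and only if its support is a Coxeter matroid and $h$ is matroidal on every face $F_\xi$.
\end{cor}

\begin{proof}
The conditions are clearly necessary. Suppose that the support is a Coxeter matroid and that $h$ is not matroidal. By Theorem~\ref{thmShortest}, $h$ has an edge $\{u,v\}$ whose points are at distance two. A reflection changes at most two coordinates, so $v$ agrees with $u$ in at least $r-4$ of the nonzero coordinates of $u$. The edge therefore lies in some $F_\xi$, and $h$ is not matroidal on this face.
\end{proof}

\end{document}
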